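\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\hY}{\widehat Y}
\newcommand{\lo}{\longrightarrow}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\begin{document}

\title{Acyclic resolutions with prescribed cohomological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a compactum $X$ to be the
image of a finite dimensional compactum $Z$ under a $UV^m$-map which is acyclic
for a given collection of groups, when an upper bound $\geq2$ is prescribed for
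every cohomological dimension of $Z$. Besides the Vietoris--Begle theorem there
is exactly one obstruction. It occurs only for torsion coefficients, it is a
lower bound on $\dim_\q Z$, and we estimate it sharply by the cohomological
dimensions of $X$. As a consequence, Levin's universal acyclic resolution can be
chosen to minimize $\max\{2,\dim_G Z\}$ for all abelian groups $G$ at once.
\bigskip\\
{\bf Math. Subj. Class.:} 55M10, 54F45.
\end{abstract}

\section{Introduction}

Our main result describes the cohomological dimensions which can be prescribed
for an acyclic resolution of a given compactum.

\begin{theorem}\label{main}
Let $X$ be a compactum, $D\geq 2$ a bounded dimension type, $\cF$ a set of prime
fields and $m\geq0$ an integer. There exist a finite dimensional compactum $Z$
with $\dim_E Z\leq D(E)$ for all $E\in\sigma$ and a surjective $\cF$-acyclic
$UV^m$-map $r:Z\lo X$ if and only if

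{\rm (i)} $\dim_E X\leq D(E)$ for every $E\in\cE(\oF)$, and

{\rm (ii)} $\rho(X,\oF)\leq D(\q)$.
\end{theorem}

We call such a map a $(D,\cF,m)$-resolution. Let us explain the terms.
Compacta are metrizable and non-empty, cohomology is \v Cech cohomology and
$\dim_G$ is the cohomological dimension with respect to an abelian group $G$.
A map is $G$-acyclic if its fibers have no reduced cohomology with coefficients
in $G$, and $\cF$-acyclic if it is $F$-acyclic for all $F\in\cF$. It is a
$UV^m$-map if, with a fiber embedded in the Hilbert cube, each neighborhood $U$
of the fiber contains a smaller one whose singular spheres of dimension $\leq m$
contract in $U$. Such fibers have no reduced cohomology in degrees $\leq m$.

The Bockstein basis is
$\sigma=\{\q,\z_p,\z_{p^\infty},\z_{(p)}: p\text{ prime}\}$. A dimension type is
a function $D$ on $\sigma$ satisfying the Bockstein inequalities
\begin{gather*}
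D(\z_{p^\infty})\leq D(\z_p)\leq D(\z_{p^\infty})+1,\qquad
D(\z_{p^\infty})\leq\max\{D(\q),D(\z_{(p)})-1\},\\
\max\{D(\q),D(\z_p)\}\leq D(\z_{(p)})\leq\max\{D(\q),D(\z_{p^\infty})+1\}.
\end{gather*}
The function $E\mapsto\dim_E X$ is a dimension type. By the Bockstein theorem
$\dim_G X$ is its supremum over a subset $\sigma(G)\subset\sigma$ depending only
on $G$, and $\dim Z=\dim_\z Z$ for finite dimensional $Z$; see \cite{d3}. Since a
supremum of dimension types is a dimension type, Theorem \ref{main} covers every
system of requirements $\dim Z\leq n$, $\dim_{G_i}Z\leq k_i$ with $n,k_i\geq2$.

The prime fields are $\q$ and the $\z_p$. For a group $G$ let $\cF(G)$ consist of
$\q$ if $G$ is not torsion, and of those $\z_p$ for which multiplication by $p$
is not bijective on $G$. For compacta $G$-acyclicity is equivalent to
$\cF(G)$-acyclicity (\cite{ky}, \cite[Section 1]{l5}), so arbitrary collections
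of groups are covered as well. We put
$\cE(\cF)=\{E\in\sigma:\cF(E)\subset\cF\}$. The closure $\oF$ depends on $D$ and
$m$ and is defined as follows:
\begin{quote}
$\q\in\oF$ if $\q\in\cF$ or $D(\q)\leq m$;

$\z_p\in\oF$ if $\z_p\in\cF$, or $D(\z_{p^\infty})\leq m$, or both $\q\in\oF$ and
$D(\z_{(p)})\leq m+1$.
\end{quote}

Finally, $\rho(X,\cF)$ is the least value of $\dim_\q Y$ for a compactum $Y$
admitting an $\cF$-acyclic map onto $X$. Nothing is required of the other
dimensions of $Y$ or of the connectivity of the fibers. If $\q\in\cF$ then
$\rho(X,\cF)=\dim_\q X$ by the Vietoris--Begle theorem. Thus (ii) is contained
in (i) unless $\oF$ consists of finite fields. The next theorem gives the best
estimate of $\rho$ by cohomological dimensions.

\begin{theorem}\label{rho}
Let $k\geq2$. If $\min\{\dim_\q X,\dim_F X\}\leq k$ for every $F\in\cF$, then
$\rho(X,\cF)\leq k$. Otherwise there is a compactum $X'$ such that
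$\dim_G X'=\dim_G X$ for all $G$ and $\rho(X',\cF)>k$.
\end{theorem}

Hence all compacta with the cohomological dimensions of $X$ have
$(D,\cF,m)$-resolutions if and only if (i) holds and
\[
\min\{\dim_\q X,\dim_F X\}\leq D(\q)\quad\text{for every }F\in\oF .
\]
The number $\rho$ itself is not determined by cohomological dimensions. Let $X$
be the disjoint union of two compacta for which $(\dim_\q,\dim_{\z_p})$ equals
$(3,2)$ and $(2,3)$; they exist by Dranishnikov's realization theorem \cite{d3}.
Theorem \ref{rho}, applied to the two pieces and then to $X$, gives
$\rho(X,\{\z_p\})\leq2<\rho(X',\{\z_p\})$.

Acyclic resolutions originate in the Edwards--Walsh theorem \cite{w}. They were
developed by Dranishnikov \cite{d1,d2}, Koyama and Yokoi \cite{ky}, Levin
\cite{l1,l2,l3,l4,l5}, Rubin and Schapiro \cite{rs} and Toni\'c \cite{t}. In
\cite{l5} Levin determined when a compactum is a $G$-acyclic image of a compactum
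of dimension $\leq n$, $n\geq2$. This is the case $D\equiv n$, $m=0$ of our
theorems. Our starting point is the following result.

\begin{theorem}[Levin \cite{l4}]\label{levin}
Given a compactum $X$ and $n\geq2$, one can find a $UV^{n-1}$-map $r$ of a
compactum $Z$ with $\dim Z\leq n+1$ onto $X$ such that, whenever
$\dim_G X\leq n$, the map $r$ is $G$-acyclic and
$\dim_G Z\leq\max\{2,\dim_G X\}$.
\end{theorem}

Call such a map an $n$-universal resolution. For groups with $\dim_G X>n$
Theorem \ref{levin} gives only $\dim_G Z\leq n+1$. Theorem \ref{main} leads to
the optimal bounds for all groups. Say that a prime $p$ is critical if
$\dim_{\z_{p^\infty}}X=n<\dim_{\z_p}X$.

\begin{theorem}\label{least}
For every compactum $X$ and $n\geq2$ there is an $n$-universal resolution
$Z\lo X$ such that
\[
\dim_G Z\leq\max\{2,\dim_G Z'\}
\]
for every group $G$ and every $n$-universal resolution $Z'\lo X$. It satisfies
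$\dim_{\z_{p^\infty}}Z\leq n$ for all $p$, $\dim_{\z_p}Z\leq n$ for all
non-critical $p$, and $\dim_\q Z\leq n$ if no prime is critical. Moreover,
$\dim Z\leq n$ if and only if either $\dim_\z X\leq n$, or $\dim_\q X>n$ and no
prime is critical.
\end{theorem}

Another special choice of $D$ gives the statement of
\cite[Conjecture 1.6]{l4}. Suppose that $n\geq2$ and $\dim_E X\leq n$ for
$E\in\cE(\cF)$, and put $D(E)=\max\{2,\dim_E X\}$ for these $E$. If
$\q\notin\cF$, put $D=n$ on the rest of $\sigma$ and $m=n-1$. If $\q\in\cF$, put
$D(\z_q)=D(\z_{q^\infty})=\max\{2,n-1\}$ and $D(\z_{(q)})=n$ for
$\z_q\notin\cF$, and $m=n-2$. Then $\oF=\cF$, and Theorems \ref{main} and
\ref{rho} give a resolution with $\dim Z\leq n$. For a larger $m$ the closure
contains all prime fields, so these values of $m$ are the best possible when
$\dim_\z X>n$.

Let us comment on the restriction $D\geq2$. For $m\geq1$ a single value
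$D(E)\leq1$ forces a resolution to be $\z$-acyclic (compare the remark on $\q$ in
\cite[Section 1]{l5}). Indeed, let $A$ be a fiber, $B\subset A$ a closed set and
$\varphi:B\lo S^1$ a map. The complex $K=K(E,1)\vee K(E,1)$ is aspherical and is
an absolute extensor of $A$. Take a loop $\gamma$ of infinite order in $K$. Then
$\gamma\varphi$ extends over the $UV^1$-compactum $A$ and so is null-homotopic.
Lifting to the covering space corresponding to $\gamma$ shows that $\varphi$ is
null-homotopic. Thus $\dim A\leq1$, and $A$ is $\z$-acyclic. Consequently, for
such $D$ and $m$, a finite dimensional $X$ has a resolution if and only if its
identity map is one. We do not treat the value $1$ when $m=0$ or $\dim X=\infty$,
and we do not have an intrinsic formula for $\rho(X,\cF)$ in the torsion case.

Like \cite{w,d2,l4}, we build $Z$ by solving extension problems one at a time in
an inverse sequence. The use of localization to analyze these steps comes from
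\cite{l4}. The difference is that our polyhedra are not modified skeleta of
nerves. They are arbitrary finite families of complexes over $X$, and the
induction preserves the existence of a section of the localized family.

\section{Preliminaries}

We use the Vietoris--Begle theorem in the following form. If $f:Y\lo X$ is a
surjective $G$-acyclic map of compacta, then
$\check H^*(A,B;G)\cong\check H^*(f^{-1}A,f^{-1}B;G)$ for all closed
$B\subset A\subset X$. In particular $\dim_G X\leq\dim_G Y$.

For a set of primes $\cS$, $\z_{(\cS)}$ is the ring of rationals with
denominators prime to $\cS$; thus $\z_{(\emptyset)}=\q$. By a space we mean a
compactly generated space of the homotopy type of a CW-complex. This class is
closed under homotopy pullbacks \cite{mi} and homotopy colimits. We need three
functors, each with a natural map from $M$. They are obtained by applying
simplicial functors to the singular complex of $M$ and gluing the realization to
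$M$ by a double mapping cylinder.

\begin{itemize}
\item The Postnikov section $\Pi_N M$, which keeps $\pi_j$ for $j\leq N$ and
kills the other homotopy groups.
\item The $\z_{(\cS)}$-completion $M_{(\cS)}$. If $M$ is connected and
$H_1(M;\z_{(\cS)})=0$, then $M_{(\cS)}$ is simply connected, its homotopy groups
are $\z_{(\cS)}$-modules and
$\tilde H_*(M_{(\cS)})=\tilde H_*(M;\z_{(\cS)})$. If $M$ is simply connected,
then $\pi_*M_{(\cS)}=\pi_*M\otimes\z_{(\cS)}$. See \cite[V.3, VII.3]{bk}.
\item The affine $\z_p$-span $A_pM$ \cite[I.2]{bk}. Here
$\pi_jA_pM=\tilde H_j(M;\z_p)$. The map $M\lo A_pM$ induces the Hurewicz
homomorphism on homotopy groups and is injective on $H_*(\,\cdot\,;\z_p)$.
\end{itemize}

We write the homology of a map as that of a pair. Let $M'\lo M$ be a map to a
simply connected space with homotopy fiber $\Phi$, and let $R$ be a field or a
subring of $\q$. By the Serre spectral sequence,
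\begin{equation}\label{serre}
H_j(M,M';R)=0\text{ for }j\leq t+1\quad\text{implies}\quad
\tilde H_j(\Phi;R)=0\text{ for }j\leq t .
\end{equation}

The first proposition replaces the standard resolution of \cite{l2,l4}.

\begin{proposition}\label{modif}
Let $T$ be a compact polyhedron, $B\subset T$ a closed set, $E\in\sigma$,
$l\geq1$ and $\varphi:B\lo K=K(E,l)$ a map. There is a map
$\omega:T^\varphi\lo T$ such that $\varphi\omega$ extends from $\omega^{-1}(B)$
over $T^\varphi$, and the following holds for every subpolyhedron $P\subset T$
and the space $P^\varphi=\omega^{-1}(P)$.

{\rm (i)} There is a polyhedron $P_1$ such that
$H_{j+1}(P,P^\varphi;G)\cong H_j(P_1\times K,P_1\times pt;G)$ for all $j$ and $G$.

{\rm (ii)} If $l\geq2$ and $P$ is connected, then $P^\varphi$ is connected and
$\pi_1P^\varphi\cong\pi_1P$.

{\rm (iii)} Suppose in addition that $H_1(P;\z_{(\cS)})=0$, and put
$E_\cS=E\otimes\z_{(\cS)}$. Then the homotopy fiber $\Phi$ of
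$P^\varphi_{(\cS)}\lo P_{(\cS)}$ is $(l-1)$-connected and $\pi_l\Phi$ is a direct
sum of copies of $E_\cS$. The groups $\pi_j\Phi$ are zero if $E_\cS=0$,
$p$-torsion if $E_\cS$ is $p$-torsion, and $E_\cS$-modules if $E_\cS$ is $\q$ or
$\z_{(p)}$.
\end{proposition}

\begin{proof}
Take $K$ to be a locally finite simplicial complex. Extend $\varphi$ over a
closed polyhedral neighborhood $T_0$ of $B$, and let $T_1$ be the closure of
$T\setminus T_0$. Let $T^\varphi\subset T\times K$ be the union of $T_1\times K$
and the graph of $\varphi$ over $T_0$. The two projections are $\omega$ and the
required extension.

Put $P_i=P\cap T_i$. The ANR $P^\varphi$ is the union of $P_0$ and
$P_1\times K$ along $P_0\cap P_1$. Compare it with $P=P_0\cup P_1$. The
Mayer--Vietoris sequence gives (i), and the van Kampen theorem for groupoids
gives (ii).

In (iii) both completions are simply connected. By (i) their relative homology is
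that of $(P_1\times K(E_\cS,l),P_1\times pt)$, shifted by one. The relative
Hurewicz theorem gives the first two assertions. By \eqref{serre},
$\tilde H_*(\Phi;F)=0$ for every prime field $F\notin\cF(E_\cS)$. As $\Phi$ is
simply connected, this means that its homotopy groups are torsion when $F=\q$,
and uniquely $q$-divisible when $F=\z_q$. The last assertion follows.
\end{proof}

\begin{proposition}\label{book}
Fix countably many pairs $(E,l)$ with $E\in\sigma$, $l\geq1$. Suppose that an
inverse sequence of compact polyhedra $T_i$ is built by induction, and that at
each step the map $T_{i+1}\lo T_i$ can be made to factor through $T_i^\varphi$
for any one chosen map $\varphi$ from a closed subset of $T_i$ to one of the
$K(E,l)$. Then the choices can be made so that $\dim_E\varprojlim T_i\leq l$ for
all these pairs.
\end{proposition}

\begin{proof}
This argument is standard, see \cite{l2}. When $T_i$ is built, list
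representatives of the countably many homotopy classes of maps from subcomplexes
of its iterated barycentric subdivisions to the $K(E,l)$. Arrange that the
pullback of each listed map is chosen at some later step. A map from a closed
subset of the limit to $K(E,l)$ is homotopic to the composition of a projection
with a listed map. It therefore extends by the homotopy extension theorem.
\end{proof}

For the rest of this section fix a surjective map of compacta $f:Y\lo X$. Let
$d(G)$ be the least $j\geq0$ such that $\check H^i(f^{-1}A,f^{-1}B;G)=0$ for all
$i>j$ and all closed $B\subset A\subset X$, and $d(G)=\infty$ if there is none.

A \emph{cover} is a finite indexed family $\alpha$ of open sets covering $X$. Put
\[
\alpha(x)=\{U\in\alpha:x\in U\},\qquad
\bar\alpha(x)=\{U\in\alpha:x\in\overline U\}.
\]
Let $I(\alpha)$ be the set of all $a\subset\alpha$ such that
$\alpha(x)\subset a\subset\bar\alpha(x)$ for some $x$, ordered by inclusion. A
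\emph{diagram} over $\alpha$ is a functor $M$ from $I(\alpha)$ to spaces. Maps of
diagrams are natural transformations. Functors and homotopy pullbacks are applied
termwise, and an \emph{equivalence} is a termwise homotopy equivalence. An
\emph{extension} of $\alpha$ is a cover $\beta\supset\alpha$. A diagram over
$\alpha$ is regarded as a diagram over $\beta$ by $M(b)=M(b\cap\alpha)$.

A \emph{free diagram} is a CW-complex $T$ whose cells carry indices from
$I(\alpha)$ in such a way that, for each $a$, the cells with index contained in
$a$ form a subcomplex $T(a)$. It is \emph{simplicial} if $T$ is a simplicial
complex. Every diagram receives an equivalence from a free one (see the proof of
Proposition \ref{finite}). Simplicial approximation of the attaching maps shows
that every free diagram receives an equivalence from a free simplicial one of the
same dimension, which is finite if the given one is.

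The sets $X_a=\{x:\alpha(x)\subset a\}$ and $X'_a=\bigcup_{b\subsetneq a}X_b$ are
closed. Let $|b,a|$ be the order complex of the interval $[b,a]$ of $I(\alpha)$,
and define compact subsets of the product of $Y$ with the order complex of
$I(\alpha)$ by
\[
\hY(a)=\bigcup_{b\subset a}f^{-1}(X_b)\times|b,a|,\qquad
\hY'(a)=\bigcup_{b\subsetneq a}\hY(b).
\]
A \emph{section} of a diagram $M$ is a family of maps $\hY(a)\lo M(a)$ natural in
$a$. Homotopies of sections are also assumed natural. A section over $\alpha$
induces one over every extension, through the map of order complexes given by
$b\mapsto b\cap\alpha$.

The set $\hY(b)\cap\hY(b')$ is the union of the $\hY(c)$ with
$c\subset b\cap b'$. Hence sections can be built by induction on $a$, by
extending maps from $\hY'(a)$ to $\hY(a)$. This inclusion is a closed
cofibration, because $\hY(a)$ is the mapping cylinder of the projection
$\hY'(a)\lo f^{-1}(X_a)$. The projections of $\hY(a)$ onto $f^{-1}(X_a)$ and of
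$\hY'(a)$ onto $f^{-1}(X'_a)$ have contractible fibers, since the fiber over $y$
is a cone with vertex $\alpha(f(y))$. Therefore, for every $G$,
\begin{equation}\label{hat}
\check H^*(\hY(a),\hY'(a);G)\cong\check H^*(f^{-1}X_a,f^{-1}X'_a;G).
\end{equation}

\begin{proposition}\label{lift}
Let $u:M'\lo M$ be a map of diagrams. Suppose either that $u$ is an equivalence,
or that for every $a$ the space $M(a)$ and the homotopy fiber $\Phi$ of
$M'(a)\lo M(a)$ are simply connected, $\Phi$ has finitely many non-zero homotopy
groups and $d(\pi_j\Phi)\leq j$ for all $j$. Then every section of $M$ is
homotopic to the image of a section of $M'$.
\end{proposition}

\begin{proof}
Replace $u$ by its mapping path fibration and lift the section by induction on
$a$. In the first case the lift extends over $\hY(a)$ since
$\hY'(a)\subset\hY(a)$ is a closed cofibration. In the second case the fibration
is, up to fiber homotopy equivalence, a finite tower of principal fibrations with
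fibers $K(\pi_j\Phi,j)$. The obstructions lie in
$\check H^{j+1}(\hY(a),\hY'(a);\pi_j\Phi)$, which is zero by \eqref{hat}.
\end{proof}

The next proposition allows us to take the homotopy fiber over a section.

\begin{proposition}\label{point}
Let $V$ be a diagram whose terms are simply connected and have finitely many
non-zero homotopy groups, and let $f$ be $\pi_jV(a)$-acyclic for all $j$ and $a$.
Let $v$ be a section of $V$. Then over some extension of $\alpha$ there are a
diagram $C$ with contractible terms, a map $C\lo V$ and a section of $C$ whose
image is homotopic to $v$.
\end{proposition}

\begin{proof}
By Proposition \ref{lift} we may assume that $V$ is free and simplicial. Let
$J(a)$ and $J'(a)$ be the mapping cylinders of the projections $\hY(a)\lo X_a$
and $\hY'(a)\lo X'_a$. By \eqref{hat} and the Vietoris--Begle theorem,
\[
\check H^*(J(a),\hY(a)\cup J'(a);\pi_jV(a))=0 .
\]
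Hence, by obstruction theory and induction on $a$, $v$ extends to a natural
family of maps $J(a)\lo V(a)$. Thus $v$ is homotopic to the section induced by a
map $s:X\lo V$ with $s(x)\in V(\alpha(x))$ for all $x$.

The set $s(X)$ lies in a finite subcomplex, with vertices $w_1,\dots,w_t$. Let
$s_i(x)$ be the barycentric coordinates of $s(x)$. The open sets
$U_i=\{x:s_i(x)>1/(2t)\}$ cover $X$. Add them to $\alpha$ as new members to get
$\beta$. Let $b\in I(\beta)$, say $\beta(x)\subset b\subset\bar\beta(x)$. The
vertices $w_i$ with $U_i\in b$ span a non-empty face $C(b)$ of the carrier of
$s(x)$, and so
\[
C(b)\subset V(\alpha(x))\subset V(b\cap\alpha).
\]
This defines $C\lo V$. Let $s'(x)$ be the point whose coordinates are
proportional to $\max\{s_i(x)-1/(2t),0\}$. Then $s'(x)\in C(\beta(x))$, so $s'$
induces a section of $C$. The linear homotopy from $s(x)$ to $s'(x)$ stays in
$V(\alpha(x))$.
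\end{proof}

Now fix sets of primes $\cS\subset\cL$ and integers $0\leq m<h\leq N$ with
$h\geq2$. Put
\[
\Lambda M=\Pi_N(M_{(\cS)}).
\]
Call a space \emph{admissible} if it is $m$-connected and, for $1\leq j<h$, its
group $\pi_j$ is locally finite and has no elements of order $p\in\cL$. An
admissible space has $H_1(\,\cdot\,;\z_{(\cS)})=0$. Call a diagram $M$
\emph{good} if its terms are admissible and $\Lambda M$ has a section. A good
diagram stays good over every extension.

\begin{proposition}\label{finite}
Every good diagram $M$ receives a map from a good finite free simplicial diagram
of dimension $\leq N+1$.
\end{proposition}

\begin{proof}
Build a free diagram $\widetilde M$ with a map to $M$ in countably many stages,
starting from the empty one. At each stage attach a $j$-cell of index $a$ for
every $a$, every $j\geq0$, every cellular map of $S^{j-1}$ to the current $a$-th
term, and every extension over the disk of its composition with the map to
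$M(a)$. Then $\widetilde M\lo M$ is an equivalence.

We claim that each finite subcomplex $T$ of $\widetilde M$ can be enlarged to a
finite subcomplex with admissible terms. Go through the $a\in I(\alpha)$ in an
order compatible with inclusion. At the step $a$ add only cells of index $a$, so
that the earlier terms do not change. First make $T(a)$ non-empty and connected.
Then, for $j=1,\dots,h-1$ in turn, add $(j+1)$-cells killing the kernel of
$\pi_jT(a)\lo\pi_jM(a)$. These cells are available in $\widetilde M$, and
finitely many suffice. For $j=1$ the kernel has finite index in a finitely
generated group, because $\pi_1M(a)$ is locally finite. For $j>1$ the group
$\pi_1T(a)$ is already finite, so $\pi_jT(a)$ is finitely generated by Serre's
theorem. In the end $\pi_jT(a)$ embeds in $\pi_jM(a)$ for $j<h$, which proves the
claim.

So the finite subcomplexes $T_\lambda$ with admissible terms form a directed
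family with union $\widetilde M$. The map
$\hocolim_\lambda T_\lambda(a)_{(\cS)}\lo M(a)_{(\cS)}$ is a homology isomorphism
of simply connected spaces, hence a homotopy equivalence. Homotopy groups commute
with directed homotopy colimits, so
$\hocolim_\lambda\Lambda T_\lambda\lo\Lambda M$ is an equivalence too. By
Proposition \ref{lift} its domain has a section. By compactness this section lies
in the homotopy colimit over $\lambda\leq\mu$ for some $\mu$, which maps to
$\Lambda T_\mu$. Thus $T_\mu$ is good.

The inclusion of the $(N+1)$-skeleton of $T_\mu$ is termwise $(N+1)$-connected.
By the relative Hurewicz theorem it remains so after completion, and so it
becomes an equivalence after applying $\Lambda$. Hence the skeleton is good. It
remains to replace it by a simplicial diagram.
\end{proof}

\section{Proof of Theorem \ref{main}}

{\bf Necessity.} Let $r:Z\lo X$ be a $(D,\cF,m)$-resolution and $A$ a fiber. For
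$E\in\sigma$ the reduced cohomology of $A$ with coefficients in $E$ vanishes in
degrees $\leq m$ and in degrees $>D(E)$. So $A$ is $\q$-acyclic if $D(\q)\leq m$.
If $D(\z_{p^\infty})\leq m$, it is $\z_{p^\infty}$-acyclic and hence
$\z_p$-acyclic. Suppose that $A$ is $\q$-acyclic and $D(\z_{(p)})\leq m+1$. The
group $\check H^{m+1}(A;\z_{(p)})$ is torsion. It has no $p$-torsion, since the
reduced cohomology of $A$ modulo $p$ vanishes in degree $m$. So it is zero, and
$A$ is $\z_{(p)}$-acyclic and hence $\z_p$-acyclic. Thus $r$ is $\oF$-acyclic.
This gives (ii), and the Vietoris--Begle theorem gives (i).

\medskip\noindent
{\bf Sufficiency.} Taking the closure twice adds nothing, so we may assume that
$\cF=\oF$. Put
\[
\cL=\{p:\z_p\in\cF\},\qquad k=D(\q),\qquad N=m+2+\max D .
\]
The remaining data of Section 2 are chosen as follows.

\medskip
\emph{Case A: $\q\in\cF$.} Let $f$ be the identity of $X$, $\cS=\cL$ and $h=m+2$.

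\emph{Case B: $\q\notin\cF$.} Since $D\geq2$, replacing $m=0$ by $m=1$ does not
change the closure, so we assume $m\geq1$. We have $k>m$. By (ii) choose a
surjective $\cF$-acyclic map $f:Y\lo X$ with $\dim_\q Y\leq k$. Let
$\cS=\{p\in\cL:D(\z_{(p)})>k\}$ and $h=k$.

\medskip
In both cases the following estimates hold.

\begin{itemize}
\item[(d1)] If $G$ is a $\q$-module, then $d(G)\leq k$.
\item[(d2)] If $p\in\cL$ and $G$ is $p$-torsion, then $f$ is $G$-acyclic and
$d(G)\leq D(\z_p)\leq D(\z_{p^\infty})+1$. If $G$ is also divisible, then
$d(G)\leq D(\z_{p^\infty})$.
\item[(d3)] If $p\in\cS$ and $G$ is a $\z_{(p)}$-module, then
$d(G)\leq D(\z_{(p)})$.
\item[(d4)] If $G$ is a $\z_{(\cS)}$-module, then $d(G)\leq N$.
\end{itemize}

Indeed, (d1) holds because $\dim_\q Y\leq k$. Estimate (d2) follows from (i) and
the Vietoris--Begle and Bockstein theorems. The exact sequence
$0\to\tor G\to G\to G\otimes\q\to G\otimes\q/\z\to0$ gives
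\begin{equation}\label{dG}
d(G)\leq\max\{d(\tor G),\ d(G\otimes\q),\ d(G\otimes\q/\z)+1\}.
\end{equation}
This implies (d4), since cohomology of compact pairs commutes with direct sums of
coefficients. In Case A, (d3) follows from (i) and the Bockstein theorem. In
Case B we have $D(\z_{(p)})>k$ for $p\in\cS$. The Bockstein inequalities then give
$D(\z_{p^\infty})+1\leq D(\z_{(p)})$, and (d3) follows from \eqref{dG}.

The inductive step of the construction is the following statement.

\begin{proposition}\label{step}
Let $T$ be a good finite free simplicial diagram, $E\in\sigma$, $l=D(E)$, and let
$\varphi$ be a map from a closed subset of $T$ to $K(E,l)$. Regard $T^\varphi$ as
the diagram $a\mapsto T(a)^\varphi$. Then over some extension there are a good
diagram $M$ and a map $M\lo T^\varphi$. For any given $F\in\cF$ they can be chosen
so that the maps $M(a)\lo T(a)$ are zero on $\tilde H_j(\,\cdot\,;F)$ for
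$j\leq N$.
\end{proposition}

\begin{proof}
We write $P=T(a)$ for an arbitrary term.

First we show that $\Lambda T^\varphi$ has a section. Let $\Phi$ be the homotopy
fiber of $P^\varphi_{(\cS)}\lo P_{(\cS)}$. By Proposition \ref{modif}(iii) it is
$(l-1)$-connected, and we claim that $d(\pi_j\Phi)\leq j$ for $j\geq l$. If
$E_\cS=0$ there is nothing to check. If $E_\cS=\q$, then $E$ is $\q$ or some
$\z_{(q)}$, so $l\geq k$ and (d1) applies. Otherwise $E_\cS=E$ is $\z_p$,
$\z_{p^\infty}$ or $\z_{(p)}$ with $p\in\cS$, and (d2) or (d3) applies. For
$E=\z_{p^\infty}$ we use here that $\pi_l\Phi$ is divisible.

The homotopy fiber of $\Lambda P^\varphi\lo\Lambda P$ has the homotopy groups of
$\Phi$ in degrees $<N$, a $\z_{(\cS)}$-module in degree $N$, and zero above $N$.
By (d4) and Proposition \ref{lift}, a section of $\Lambda T$ gives a section of
$\Lambda T^\varphi$.

When $m\geq1$ we denote by $\Psi$ the homotopy fiber of $P^\varphi\lo P$. It is
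described by Proposition \ref{modif}(iii), applied to the set of all primes.

\medskip
\emph{Case A.} Since $f$ is the identity, Proposition \ref{point} gives a map
$C\lo\Lambda T^\varphi$ from a diagram with contractible terms. Let $M$ be the
homotopy pullback of $C\lo\Lambda T^\varphi\longleftarrow T^\varphi$. Up to
homotopy, $M(a)$ is the homotopy fiber of $P^\varphi\lo\Lambda P^\varphi$. This map
has no homology with coefficients in $\z_{(\cL)}$ in degrees $\leq N+1$. By
\eqref{serre},
\[
\tilde H_j(M(a);\z_{(\cL)})=0\quad\text{for }j\leq N .
\]
Every $F\in\cF$ is a $\z_{(\cL)}$-module, so the assertion about $F$ follows.
Also, the terms of $\Lambda M$ are contractible, so $\Lambda M$ has a section. It
remains to check that $M(a)$ is admissible.

Let $m=0$. The group $\pi=\pi_1P^\varphi=\pi_1P$ is finite of order prime to
$\cL$, and there is an exact sequence
\[
\pi_2P^\varphi\lo H_2(P^\varphi)\otimes\z_{(\cL)}\lo\pi_1M(a)\lo\pi\lo1 .
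\]
The cokernel of $\pi_2P^\varphi\to H_2(P^\varphi)$ is $H_2(\pi)$, which is finite
of order prime to $\cL$. Hence the cokernel of the first map is an abelian torsion
group without elements of order $p\in\cL$. So $\pi_1M(a)$ is locally finite and
has no such elements either.

Let $m\geq1$, and let
$\lambda_j:\pi_jP^\varphi\lo\pi_jP^\varphi\otimes\z_{(\cL)}$ be the localization.
For $j\leq m+1$ the group $\pi_jM(a)$ is an extension of $\ker\lambda_j$ by
$\operatorname{coker}\lambda_{j+1}$. Both are torsion groups without elements of
order $p\in\cL$. So it suffices to show that $\lambda_j$ is bijective for
$j\leq m$ and onto for $j=m+1$.

If $l>m+1$, or if $l=m+1$ and $E$ is torsion, then $P^\varphi$ is $m$-connected
and $\pi_{m+1}P^\varphi$ is torsion, which is enough. In all other cases the
equality $\cF=\oF$ implies that $E$ is a $\z_{(\cL)}$-module, and then so are the
groups $\pi_j\Psi$. The boundary map $\pi_{m+1}P\to\pi_m\Psi$ is therefore zero,
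and $\pi_jP^\varphi\cong\pi_j\Psi$ for $j\leq m$. Thus $\lambda_j$ is bijective
for $j\leq m$. The group $\pi_{m+1}P^\varphi$ is an extension of a torsion group by
a quotient of $\pi_{m+1}\Psi$. Hence
$\operatorname{coker}\lambda_{m+1}=\pi_{m+1}P^\varphi\otimes(\z_{(\cL)}/\z)=0$.

\medskip
\emph{Case B.} We will use the following claim twice.

\medskip\noindent
{\bf Claim.} \emph{Let $p\in\cL$ and let $W\lo V$ be a map of diagrams such that
all the terms and all the homotopy fibers of $W(a)\lo V(a)$ are simply connected.
Suppose that $\Lambda W$ has a section and that the groups $\pi_jV(a)$ are
$p$-torsion and vanish for $j>N$. If $p\notin\cS$, suppose also that
$d(\pi_jV(a))\leq j$ for all $j$. Then over some extension there is a map $C\lo V$
from a diagram with contractible terms such that, for the homotopy pullback $W'$
of $C\lo V\longleftarrow W$, the diagram $\Lambda W'$ has a section.}

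\medskip
By (d2), Proposition \ref{point} applies to $V$. Let $p\notin\cS$. Proposition
\ref{lift}, applied to the map of $V$ to a point, gives a section of $V$, and
Proposition \ref{point} gives $C$. The map $W'\lo W$ is an isomorphism on
$\pi_*\otimes\z_{(\cS)}$. So $\Lambda W'\lo\Lambda W$ is an equivalence, and
$\Lambda W'$ has a section.

Let $p\in\cS$. Then $V\lo\Lambda V$ is an equivalence. Hence the image in
$\Lambda V$ of a section of $\Lambda W$ is homotopic to the image of a section $v$
of $V$. Apply Proposition \ref{point} to $v$. The sections of $C$ and $\Lambda W$,
together with the homotopy between their images, form a section of the homotopy
pullback $W''$ of $C\lo\Lambda V\longleftarrow\Lambda W$. By the exact homotopy
sequences, the natural map $W'\lo W''$ identifies $\pi_jW''(a)$ with
$\pi_jW'(a)\otimes\z_{(\cS)}$ for $j\leq N$, and $\pi_jW''(a)=0$ for $j>N$. So the
maps $\Lambda W'\lo\Lambda W''\longleftarrow W''$ are equivalences, and the claim
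is proved.

\medskip
We first find a good diagram $M_0$ with a map to $T^\varphi$. If $l\geq k$, then
$\pi_jP^\varphi\cong\pi_jP$ for $j<k$, and we take $M_0=T^\varphi$. Let $l<k$.
Then $E$ is $\z_p$ or $\z_{p^\infty}$ for some $p$, and the groups $\pi_j\Psi$ are
$p$-torsion. If $p\notin\cL$, then $l>m$ because $\cF=\oF$. So $P^\varphi$ is
admissible, and again we take $M_0=T^\varphi$.

If $p\in\cL$, put $W=T^\varphi$ and $V=\Pi_{k-1}(T^\varphi_{(p)})$. Since
$P_{(p)}$ is $(k-1)$-connected, $\pi_jV(a)$ is a quotient of $\pi_j\Psi$. Hence it
is $p$-torsion, it vanishes for $j<l$, and it is divisible if $j=l$ and
$E=\z_{p^\infty}$. By (d2), $d(\pi_jV(a))\leq j$. For $j<k$ the group
$\pi_jP^\varphi$ is torsion, and its map to $\pi_jV(a)$ is the projection onto the
$p$-primary part. The kernel is isomorphic to $\pi_jP$. So the homotopy fiber of
$P^\varphi\lo V(a)$ has the homotopy groups of $P$ in degrees $<k$, and it is
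admissible. The Claim gives a good diagram $M_0=W'$.

If $\cF$ is empty we are done. Otherwise let $F=\z_p$, $p\in\cL$, and put $W=M_0$
and $V=\Pi_NA_pM_0$. Since $M_0(a)_{(p)}$ is $(k-1)$-connected, we have
$\pi_jV(a)=0$ for $j<k$, and the map
$\pi_kM_0(a)\lo\pi_kV(a)=\pi_kM_0(a)\otimes\z_p$ is onto. So the homotopy fiber of
$M_0(a)\lo V(a)$ has the homotopy groups of $M_0(a)$ in degrees $<k$, and it is
admissible. If $p\notin\cS$, then $D(\z_p)\leq D(\z_{(p)})=k$, and (d2) gives
$d(\pi_jV(a))\leq j$. Thus the Claim gives a good diagram $M=W'$. The composition
$M(a)\lo M_0(a)\lo V(a)$ is null-homotopic, and its second map is injective on
$H_j(\,\cdot\,;\z_p)$ for $j\leq N$. Hence its first map is zero on
$\tilde H_j(\,\cdot\,;\z_p)$ for $j\leq N$.
\end{proof}

We now construct $Z$. Let $T_1$ be the one-point diagram over $\alpha_1=\{X\}$.
Given $T_i$, choose $\varphi$ and $F$ and apply Proposition \ref{step}. Extend the
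cover further by a cover of $X$ with sets of diameter $<1/i$, and apply
Proposition \ref{finite}. We get an extension $\alpha_{i+1}$ of $\alpha_i$ and a
good finite free simplicial diagram $T_{i+1}$ over it, of dimension $\leq N+1$.
The maps of its terms fit together to a map of polyhedra $g_i:T_{i+1}\lo T_i$
which factors through $T_i^\varphi$ and satisfies
$g_i(T_{i+1}(a))\subset T_i(a\cap\alpha_i)$. We choose each $F\in\cF$ infinitely
often, and we choose the maps $\varphi$ according to Proposition \ref{book}. Then
$T_\infty=\varprojlim T_i$ has dimension $\leq N+1$, and
$\dim_E T_\infty\leq D(E)$ for all $E\in\sigma$.

Put
\[
Z=\{(x,(t_i))\in X\times T_\infty:\ t_i\in T_i(\bar\alpha_i(x))\text{ for all }i\},
\]
and let $r:Z\lo X$ be the projection. The $i$-th condition says that $(x,t_i)$
belongs to the closed set
$\bigcup_a\big(\bigcap_{U\in a}\overline U\big)\times T_i(a)$, so $Z$ is compact.
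The index of the open simplex containing $t_{i+1}$ includes a set $U$ of diameter
$<1/i$, and $x\in\overline U$. Hence $x$ is determined by $(t_i)$, and $Z$ embeds
in $T_\infty$. Thus $Z$ is finite dimensional and $\dim_E Z\leq D(E)$ for all
$E\in\sigma$.

Finally,
\[
r^{-1}(x)=\varprojlim T_i(\bar\alpha_i(x))
\]
is the limit of non-empty $m$-connected compact polyhedra. So $r$ is a surjective
$UV^m$-map. For $F\in\cF$, infinitely many bonding maps of this sequence are zero
on $\tilde H_j(\,\cdot\,;F)$, $j\leq N$. Hence the reduced cohomology of
$r^{-1}(x)$ with coefficients in $F$ vanishes in degrees $\leq N$. It vanishes in
higher degrees because $\dim_F Z\leq N$. So $r$ is $\cF$-acyclic.
\hfill$\Box$

\section{Proofs of Theorems \ref{rho} and \ref{least}}

\begin{proof}[Proof of Theorem \ref{rho}]
Suppose that the inequalities hold. If $\dim_\q X\leq k$, take $Y=X$. Otherwise
$\cF$ consists of fields $\z_p$ with $\dim_{\z_p}X\leq k$. By
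\cite[Theorem 1.4]{l3} (for one prime, \cite{d1}) there is a map of a compactum of
dimension $\leq k$ onto $X$ which is $\z_p$-acyclic for every such $p$. Hence
$\rho(X,\cF)\leq k$.

Suppose that the inequality fails for some $F\in\cF$. If $F=\q$, take $X'=X$. Let
$F=\z_p$ and $j=k+1$, so that $\dim_\q X\geq j$ and $\dim_{\z_p}X\geq j$. We use
Dranishnikov's method of carrying a homology class along an inverse sequence, see
\cite{d3}, with a growing number of classes.

We construct $j$-dimensional compact polyhedra $T_1=S^j\leftarrow
T_2\leftarrow\cdots$. Denote by $u$ a generator of $H^j(S^j;\z)$, as well as its
pullbacks. Each $T_i$ will carry classes
\[
z_0\in H_j(T_i;\q),\qquad z_t\in H_j(T_i;\z_{p^{s_t}}),\quad 1\leq t\leq i,
\]
preserved by the bonding maps, such that $\langle u,z_0\rangle=1$ and
$\langle u,z_t\rangle$ has order $\geq p^t$. For $T_1$ take fundamental classes
and $s_1=1$.

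Let $\varphi$ be a map from a closed subset of $T_i$ to $K$, where $K$ is
$K(\z_{p^\infty},j-1)$ or $K(\z_q,1)$ with $q\neq p$. For $G=\q$ and
$G=\z_{p^s}$ the reduced homology of $K$ with coefficients in $G$ vanishes in
degrees $<j$. By Proposition \ref{modif}(i) the map
$H_j(T_i^\varphi;G)\lo H_j(T_i;G)$ is onto. So there is a $j$-dimensional compact
polyhedron $T_{i+1}$ with a map to $T_i^\varphi$ such that $z_0,\dots,z_i$ lift to
$T_{i+1}$. A non-zero multiple of the lifted $z_0$ comes from an integral class
$z$, and $\langle u,z\rangle\neq0$. Let $z_{i+1}$ be the reduction of $z$ modulo a
sufficiently high power of $p$.

By Proposition \ref{book} we may assume that $R=\varprojlim T_i$ satisfies
\[
\dim R\leq j,\qquad\dim_{\z_{p^\infty}}R\leq j-1,\qquad
\dim_{\z_q}R\leq1\quad(q\neq p).
\]
By the Bockstein inequalities, $\dim_{\z_{p^\infty}}X\geq j-1$ and
$\dim_{\z_{(q)}}X\geq j$ for all $q$. Also $\dim_E X\geq1$ for all $E\in\sigma$,
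since $\dim X>0$. Thus $\dim_E R\leq\dim_E X$ for all $E\in\sigma$, and
$X'=X\sqcup R$ has the cohomological dimensions of $X$.

Pairing with $z_t$ shows that the reduction of $u$ modulo $p^{s_t}$ has order
$\geq p^t$ on every $T_i$, $i\geq t$, and therefore on $R$. Let $Y\lo X'$ be a
surjective $\cF$-acyclic map and $Y_0$ the preimage of $R$. By the
Vietoris--Begle theorem these reductions keep their orders on $Y_0$. So $u$ has
infinite order in $\check H^j(Y_0;\z)$. Hence $\check H^j(Y_0;\q)\neq0$ and
$\dim_\q Y>k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}]
Let $m=n-1$ and $\cL=\{p:\dim_{\z_{p^\infty}}X\leq n\}$. Let $\cF$ consist of the
$\z_p$ with $p\in\cL$, together with $\q$ if $\dim_\q X\leq n$. Every
$E\in\sigma$ with $\dim_E X\leq n$ belongs to $\cE(\cF)$. Define $D$ by
\begin{itemize}
\item $D(E)=\max\{2,\dim_E X\}$ for $E\in\cE(\cF)$;
\item $D(\z_q)=D(\z_{q^\infty})=n$ for $q\notin\cL$;
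\item if $\q\in\cF$, then $D(\z_{(q)})=n+1$ for $q\notin\cL$;
\item if $\q\notin\cF$, then $D(\q)=\max\{n,\rho(X,\cF)\}$ and
$D(\z_{(p)})=\max\{D(\q),D(\z_p)\}$ for all $p$.
\end{itemize}
A direct check shows that $D$ is a dimension type and $\oF=\cF$. By Theorem
\ref{rho}, $\rho(X,\cF)\leq n+1$, and $\rho(X,\cF)\leq n$ if no prime is critical.
It follows that $D\leq n+1$. Conditions (i) and (ii) of Theorem \ref{main} hold,
so there is a $(D,\cF,n-1)$-resolution $Z\lo X$. By the Bockstein theorem it is
$n$-universal.

Let $Z'\lo X$ be any $n$-universal resolution, and put
$D'(E)=\max\{2,\dim_E Z'\}$. This map is a $(D',\cF,n-1)$-resolution. The closure
of $\cF$ with respect to $D'$ is $\cF$ itself. Indeed, by (i), adding $\q$ would
give $\dim_\q X\leq n-1$, and adding $\z_q$ would give
$\dim_{\z_{q^\infty}}X\leq n$. Therefore $D'(\q)\geq n$ if $\q\notin\cF$, and for
$q\notin\cL$ we have $D'(\z_{q^\infty})\geq n$ and, if $\q\in\cF$, also
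$D'(\z_{(q)})\geq n+1$. Together with (i), (ii) and the Bockstein inequalities
this gives $D\leq D'$. The minimality of $Z$ now follows from the Bockstein
theorem.

Taking $Z'=Z$ we get $\max\{2,\dim_E Z\}=D(E)$ for all $E\in\sigma$, which gives
the stated bounds. Finally, $\dim Z\leq n$ if and only if $D\leq n$. If
$\q\in\cF$, this means that $\cL$ contains all primes and $\dim_\z X\leq n$. If
$\q\notin\cF$, it means that no prime is critical.
\end{proof}

\end{document}
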